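\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\KL}{\mathrm{KL}}

\title{A Short Entropy Proof of the Space Lower Bound for\\ Pseudo-Deterministic Approximate Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grossman, Gupta and Sellke \cite{GGS} proved that approximating the length of a stream of at most $N$ elements pseudo-deterministically takes $\Omega(\log N)$ bits of space. We give a short new proof of their theorem, including its threshold form with an arbitrarily large gap. The only tool needed beyond convexity is Pinsker's inequality.
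\end{abstract}

\section{Introduction}

Morris's randomized counter \cite{Morris} estimates the length of a stream of at most $N$ elements to within a constant factor, and stores only $O(\log\log N)$ bits. Its estimate depends on its coin tosses, so two runs on one stream will often disagree. An algorithm is \emph{pseudo-deterministic} if this does not happen: each input has a canonical answer, which most runs return.

Goldwasser, Grossman, Mohanty and Woodruff \cite{GGMW} asked whether a counter this small can be pseudo-deterministic. Grossman, Gupta and Sellke \cite{GGS} showed that, up to a constant factor, a pseudo-deterministic counter needs as much space as an exact one. This holds even if it only has to tell short streams from enormously longer ones.

\begin{theorem}[Informal, \cite{GGS}]
Telling lengths at most $N$ from lengths at least $M$ pseudo-deterministically takes $\Omega(\log N)$ space, however large $M>N$ is.
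\end{theorem}

\noindent We reprove this by an entropy increment argument. Given a counter with too few states, we prepend a suitable random number of dummy elements to its stream. This slightly raises its error probability, and raises the entropy of its state by much more. If we keep doing so, the entropy exceeds the size of the memory before the error reaches $1/2$.

\subsection{Related Work}

\paragraph{Prior Work on Pseudo-Deterministic Counting.}
Pseudo-determinism is due to Gat and Goldwasser \cite{GG}, and was brought to streaming in \cite{GGMW}. To our knowledge, \cite{GGS} contains the only earlier proof of the tight bound for counting. It views the algorithm as a Markov chain and has three stages. It first controls return times. It then extracts a mixture of periodic sequences, using the Berry--Esseen theorem and log-concavity. Finally it removes the popular prime factors of the periods and applies Fourier analysis. We keep the Markov chain formulation but need none of these stages. In particular, periodicity plays no role in our proof.

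Concurrently with \cite{GGS}, Braverman, Krauthgamer, Krishnan and Sapir \cite{BKKS} proved a bound of $\Omega(\sqrt{\log N/\log\log N})$ through a query problem they call Shift Finding. Theirs is the closest approach to ours, and we use two of their observations. The state of the algorithm gives noisy access to a shift of its canonical function, and any two shifts of that function can be told apart. We do not need to recover the shift, and we do not solve Shift Finding.

\paragraph{Prior Work on Related Techniques.}
Gaining information from each of a sequence of balanced queries is the standard route to the one-way communication lower bound for Greater-Than \cite{MNSW}. Feldman and Xiao \cite{FX} extended that bound to all classes of large Littlestone dimension. Sets on which every query is nearly constant are the \emph{$\eps$-good} sets of Malliaris and Shelah \cite{MS}. We borrow this notion, along with the idea of replacing such a set by its majority vote; iterated votes of this kind are studied in \cite{MMM}. What we add is to use good sets as random delays, and to choose them so that the error they cause is paid for by the entropy they create.

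\subsection{Main Result}

We follow the definitions of \cite{GGS}. The elements of the stream are identical, so an input is described by its length $t\geq 0$.

\begin{definition}[Pseudo-Deterministic Approximate Threshold Problem]
A streaming algorithm is \emph{pseudo-deterministic}, with \emph{canonical function} $F$, if for each valid length $t$ it outputs $F(t)$ with probability at least $2/3$. For integers $N<M$, it solves the \emph{$(N,M)$-approximate threshold problem} if all lengths are valid, $F(t)=1$ for $t\leq N$, and $F(t)=0$ for $t\geq M$.
\end{definition}

\begin{theorem}
\label{thm:main}
For all integers $1\leq N<M$, a pseudo-deterministic algorithm for the $(N,M)$-approximate threshold problem uses at least $\frac{1}{1000}\log_2 N$ bits of space.
\end{theorem}

Taking $M=f(N)$ gives the main theorem of \cite{GGS}. We have not optimized the constant. Our proof only looks at lengths up to $M+N$, so it also covers counting on streams of bounded length.

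\begin{corollary}
\label{cor:main}
For every fixed $c\geq 1$, a pseudo-deterministic algorithm that approximates all lengths up to $N$ within a factor $c$ uses $\Omega(\log N)$ bits of space.
\end{corollary}

\subsection{Markov Chain Formulation}

As in \cite{GGS}, an algorithm with $k$ bits of memory is a Markov chain on $n=2^k$ states that takes one step per element. Let $P$ be its transition matrix and $U$ the set of states with output $1$. We allow any initial distribution $\pi_0$, and write $\pi_t=\pi_0P^t$ for the law of the state at time $t$. All times are non-negative integers.

\begin{definition}[Markov Chain Solution]
\label{def:solution}
Given $P$ and $U$, we call $\pi_0$ an \emph{$(N,M)$-solution with error $\eps$} if there is a function $F:\{0,\dots,M+N\}\to\{0,1\}$ such that:
\begin{enumerate}[label=(\roman*)]
    \item $|\pi_t(U)-F(t)|\leq\eps$ for all $t\leq M+N$,
    \item $F=1$ on $[0,N]$ and $F=0$ on $[M,M+N]$.
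\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:main2}
If a chain on $n$ states has an $(N,M)$-solution with error $1/3$, then $N<n^{1000}$.
\end{theorem}

Theorem~\ref{thm:main} is the case $n=2^k$. For Corollary~\ref{cor:main}, put $N'=\lfloor (N-1)/(c^2+1)\rfloor$ and $M'=\lfloor c^2N'\rfloor+1$, and let $U$ be the set of states whose estimate is at most $cN'$. Since $M'+N'\leq N$, the counter gives an $(N',M')$-solution with error $1/3$.

\section{Technical Overview}

This section is motivation only. The proof is entirely contained in Sections~\ref{sec:proof} and~\ref{sec:extremal}.

\subsection{Illustrative Examples}

Suppose we feed the chain $b$ dummy elements, where the \emph{delay} $b$ is uniform in a set $B$. A time $t$ \emph{splits} $B$ if $F(t+b)$ takes both values as $b$ ranges over $B$. The state then carries information about which part contains $b$, because running the chain for $t$ more steps reveals the part with probability $2/3$. Two examples show how much this can yield.

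\paragraph{Example 1: A Sharp Threshold.}
Let $F(t)=1$ exactly when $t\leq N$. Every subinterval of $\{1,\dots,N\}$ can be split in the middle, and each such split accounts for a constant amount of entropy. Halving repeatedly shows that the state has entropy $\Omega(\log N)$ when $B=\{1,\dots,N\}$. This is the Greater-Than lower bound.

\paragraph{Example 2: An Isolated Spike.}
Let $F(t)=1$ exactly when $t=N$, with lengths restricted to $[0,2N]$. Every set of at least two delays from $\{1,\dots,N\}$ can still be split, but only by cutting off one element. Such splits force little entropy: $O(\log\log N)$ bits suffice to compute $F$, by counting modulo a small random prime. On the other hand, a random delay from a large set now barely harms pseudo-determinism. It changes the canonical function to the majority value of $F(t+b)$, which erases the spike. A threshold cannot be erased in this way, since long runs of $1$'s and $0$'s survive a majority vote.

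\subsection{Proof Outline}

We use delays from $\{1,\dots,L\}$, where $L$ is a large power of $n$.

\paragraph{Splits Create Entropy.}
Let $h(B)$ be the entropy gained by a delay from $B$. If a split cuts off a fraction $\lambda\leq 1/2$ of $B$, then Pinsker's inequality shows that $h(B)$ exceeds the weighted average of $h$ over the two parts by $\Omega(\lambda)$.

\paragraph{Trading Error for Entropy.}
A delay from $B$ raises the error by at most the largest such $\lambda$. We choose $B$ to minimize $h(B)/\log^2|B|$. Comparing $B$ with the two parts of any split then shows that $\lambda\leq h(B)/(12\log n)$. The entropy never exceeds $\log n$, so however often we repeat this step, the error rises by at most $1/12$ in total. But some split always exists, so each step spends at least $1/L$ of this allowance, while it lowers $N$ by only $L$. Hence $N<L^2$.

\section{Proof of Theorem~\ref{thm:main2}}
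\label{sec:proof}

Logarithms are natural, $H$ is Shannon entropy, and $\TV$ is total variation distance. Fix $P$, $U$ and $M$; only the initial distribution and $N$ will change. A one-state chain has no solution with error $1/3$, so $n\geq2$. Set
\[
    L=n^{500},\qquad [L]=\{1,\dots,L\},\qquad K=12\log n.
\]

\begin{definition}
For an integer $N\geq0$ and a real $\delta\geq 0$, we call $\pi_0$ \textbf{$(N,\delta)$-admissible} if it is an $(N,M)$-solution with error $1/3+\delta$, and $H(\pi_s)\geq K\delta$ for all $s\leq N$.
\end{definition}

Since $H(\pi_0)\leq\log n$, admissibility forces
\begin{equation}
\label{eq:delta}
    \delta\leq 1/12.
\end{equation}

\subsection{Splits Create Entropy}

Pinsker's inequality \cite[Lemma 11.6.1]{CT} states that relative entropy satisfies $\KL(\mu\|\nu)\geq 2\,\TV(\mu,\nu)^2$ for distributions $\mu,\nu$ on a finite set. It makes the concavity of entropy quantitative. If $\rho=\lambda\mu+(1-\lambda)\nu$ with $0<\lambda\leq 1/2$, and $\Delta=\TV(\mu,\nu)$, then
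\begin{equation}
\label{eq:concave}
\begin{aligned}
    H(\rho)-\lambda H(\mu)-(1-\lambda)H(\nu)
    &=\lambda\,\KL(\mu\|\rho)+(1-\lambda)\,\KL(\nu\|\rho)\\
    &\geq 2\lambda(1-\lambda)^2\Delta^2+2(1-\lambda)\lambda^2\Delta^2
    \;\geq\;\lambda\Delta^2.
\end{aligned}
\end{equation}

Let $\pi_0$ be $(N,\delta)$-admissible with $N\geq L$, and let $F$ be as in Definition~\ref{def:solution}. For non-empty $B\subseteq[L]$, define
\[
    \pi^B_t=\frac{1}{|B|}\sum_{b\in B}\pi_{t+b},
    \qquad\qquad
    h(B)=\min_{0\leq s\leq N-L}H(\pi_s^B)-K\delta.
\]
Note that $\pi^B_t=\pi_0^BP^t$. We have $h(B)\leq\log n$, and $h(B)\geq0$ by admissibility and concavity of entropy.

A time $t\leq M+N-L$ \emph{splits} $B$ if the map $b\mapsto F(t+b)$ is not constant on $B$. In that case we name its two level sets $B',B''$ so that $|B'|\leq|B''|$, and call $\lambda=|B'|/|B|$ the \emph{weight} of the split.

\begin{lemma}
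\label{lem:split}
Every split of a set $B\subseteq[L]$ satisfies
\begin{equation}
\label{eq:split}
    h(B)\geq\lambda h(B')+(1-\lambda)h(B'')+\lambda/36.
\end{equation}
\end{lemma}

\begin{proof}
Let $t$ be the time of the split, and let $s\leq N-L$. Some $b\in B$ has $F(t+b)=0$, so $t+b>N$ and hence $t>s$. The error is at most $5/12$ by \eqref{eq:delta}, so one of $\pi_t^{B'}(U)$ and $\pi_t^{B''}(U)$ is at least $7/12$ and the other is at most $5/12$. Applying $P^{t-s}$ cannot increase total variation distance, so
\[
    \TV\big(\pi_s^{B'},\pi_s^{B''}\big)\geq\TV\big(\pi_t^{B'},\pi_t^{B''}\big)\geq 1/6.
\]
Since $\pi_s^B=\lambda\pi_s^{B'}+(1-\lambda)\pi_s^{B''}$, inequality \eqref{eq:concave} gives
\[
    H(\pi_s^B)\geq\lambda H(\pi_s^{B'})+(1-\lambda)H(\pi_s^{B''})+\lambda/36.
\]
Now subtract $K\delta$ from both sides and minimize over $s$.
\end{proof}

\subsection{Trading Error for Entropy}

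The set of delays comes from the following elementary lemma, whose proof is in Section~\ref{sec:extremal}.

\begin{lemma}
\label{lem:extremal}
Let $h$ be a non-negative function on the non-empty subsets of $[L]$. There is a set $B\subseteq[L]$ with $|B|\geq2$ such that, whenever a partition of $B$ into non-empty parts $B',B''$ satisfies \eqref{eq:split} with $\lambda=|B'|/|B|$, we have
\[
    \lambda\leq 144^2\cdot\frac{h([L])}{\log^2L}\cdot h(B).
\]
\end{lemma}

\begin{proposition}
\label{prop:step}
If $\pi_0$ is $(N,\delta)$-admissible and $N\geq L$, then some initial distribution is $(N-L,\delta+\gamma)$-admissible for some $\gamma\geq 1/L$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:extremal} to the function $h$ of the previous subsection to obtain $B$, and put $\gamma=h(B)/K$. By Lemma~\ref{lem:split}, every split of $B$ has weight
\begin{equation}
\label{eq:good}
    \lambda\leq\frac{144^2\log n}{500^2\log^2n}\,h(B)\leq\frac{h(B)}{12\log n}=\gamma.
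\end{equation}
Let $T$ be the last time with $F(T)=1$, so that $N\leq T<M$. The time $T-\min B$ lies in $[0,M+N-L]$, and it splits the least element of $B$ from the others. Therefore $\gamma\geq1/|B|\geq 1/L$.

We claim that $\pi_0^B$ is $(N-L,\delta+\gamma)$-admissible. For $t\leq M+N-L$, let $G(t)$ be a most frequent value of $F(t+b)$ over $b\in B$. Then $G=1$ on $[0,N-L]$ and $G=0$ on $[M,M+N-L]$. By \eqref{eq:good}, at most a $\gamma$ fraction of the $b\in B$ have $F(t+b)\neq G(t)$, so
\[
    |\pi_t^B(U)-G(t)|
    \leq\frac1{|B|}\sum_{b\in B}\Big(|\pi_{t+b}(U)-F(t+b)|+|F(t+b)-G(t)|\Big)
    \leq\frac13+\delta+\gamma.
\]
Finally, the definition of $h$ gives $H(\pi_s^B)\geq K\delta+h(B)=K(\delta+\gamma)$ for all $s\leq N-L$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main2}}]
An $(N,M)$-solution with error $1/3$ is $(N,0)$-admissible. If $N\geq L^2$, we can apply Proposition~\ref{prop:step} $L$ times in a row. This produces an $(N-L^2,\delta)$-admissible distribution with $\delta\geq1$, contrary to \eqref{eq:delta}. Hence $N<L^2=n^{1000}$.
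\end{proof}

\section{Proof of Lemma~\ref{lem:extremal}}
\label{sec:extremal}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:extremal}}]
Among the subsets of $[L]$ with at least two elements, choose $B$ to minimize $h(B)/\log^2|B|$. Let $\kappa$ be the minimum value and let $x=\log|B|$. Then $h(B)=\kappa x^2$ and $0\leq\kappa\leq h([L])/\log^2L$. Moreover $h(A)\geq\kappa\log^2|A|$ for every non-empty $A\subseteq[L]$, including singletons since $h\geq0$.

Consider a partition of $B$ that satisfies \eqref{eq:split}. Its parts have sizes $\lambda|B|$ and $(1-\lambda)|B|$, so
\[
    \lambda\log|B'|+(1-\lambda)\log|B''|=x-\eta,
    \qquad\text{where}\quad
    \eta=\lambda\log\frac1\lambda+(1-\lambda)\log\frac1{1-\lambda}.
\]
Using $\log u\leq\sqrt u$ on the first term of $\eta$ and $\log u\leq u-1$ on the second gives $\eta\leq\sqrt\lambda+\lambda\leq2\sqrt\lambda$. By \eqref{eq:split} and convexity of the square,
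\[
    \kappa x^2-\frac{\lambda}{36}
    \;\geq\;\kappa\Big(\lambda\log^2|B'|+(1-\lambda)\log^2|B''|\Big)
    \;\geq\;\kappa(x-\eta)^2
    \;\geq\;\kappa x^2-4\kappa x\sqrt\lambda.
\]
Thus $\sqrt\lambda\leq144\,\kappa x$. Squaring gives $\lambda\leq144^2\kappa\,h(B)$, and the bound on $\kappa$ finishes the proof.
\end{proof}

\end{document}
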